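\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal D}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\title[Carpets bounded by slits and John continua]{Quasisymmetric uniformization of carpets bounded by slits and John continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the relatively separated families of slits, and more generally of John continua, whose complement in a square embeds quasisymmetrically in the plane when it carries the inner diameter metric. The only obstruction is the presence of arbitrarily deep blocks of nearly flat and nearly parallel continua. For parallel slits, embeddability is equivalent both to a Carleson packing condition and to the Loewner property. For Ahlfors regular carpets with separated parallel slits, this answers a question of Hakobyan and proves the equivalence of five of the six conditions in a conjecture of Hakobyan and Li. The conjecture is false if the slits may have two directions.
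\end{abstract}
\maketitle

\section{Introduction}
By a classical theorem of Ahlfors, a Jordan curve in the plane is a quasisymmetric image of a circle precisely when it has bounded turning. Bonk showed that infinitely many such curves can be made round simultaneously.

\begin{theorem}[\cite{Bon11}]\label{bonk}
Every family of uniformly relatively separated uniform quasicircles that bound disjoint Jordan domains in the sphere is mapped onto a family of round circles by a quasisymmetric homeomorphism of the sphere.
\end{theorem}

It is essential here that the curves already lie in the sphere. Merenkov \cite{Mer10} built a carpet by cutting a square along vertical slits and taking the inner path metric. Its peripheral circles are separated uniform quasicircles, but Merenkov and Wildrick \cite{MW13} proved that it has no quasisymmetric embedding in the plane. Hakobyan \cite[Question 12.1]{Hak} then asked for a characterization of the slit carpets that do embed. In his setting the slits are vertical and relatively separated.

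Hakobyan and Li \cite{HL23} solved the dyadic case, in which every dyadic square of side $2^{-n}$ has a central vertical slit of length $r_n2^{-n}$. Such a carpet embeds if and only if $(r_n)\in\ell^2$. For a general slit carpet $X$ they considered the \emph{pillowcase sphere} $\Sigma$. It is obtained by gluing to each slit two squares sewn along three sides, and doubling along the outer boundary. They conjectured \cite[Section 1]{HL23} that the following are equivalent, the last two being included when the peripheral circles are relatively separated:
\begin{enumerate}
\item $X$ embeds quasisymmetrically in the plane;
\item $\Sigma$ is quasisymmetric to $\mathbb S^2$;
\item $\Sigma$ is Ahlfors $2$-regular;
\item $X$ has the transboundary Loewner property;
\item $X$ is quasisymmetric to a round carpet;
\item $X$ is $2$-Loewner.
\end{enumerate}
The implications $(3)\Rightarrow(2)\Rightarrow(1)\Leftrightarrow(5)$ were known from \cite{BK02} and Theorem \ref{bonk}; see \cite{HL23}. The Loewner property was left open even for dyadic carpets with $(r_n)\in\ell^2$.

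In this paper we solve the embedding problem for separated slits of arbitrary directions, and for much more general shapes. We need some notation.

Let $\Omega=(0,1)^2$. An \emph{obstacle} is a continuum $K\subset\Omega$ with connected complement and $\ell_K:=\diam K>0$. A \emph{slit} is an obstacle which is a segment. A family $\K$ of obstacles is \emph{$\sigma$-separated}, $0<\sigma\le1$, if
\[
\dist(K,K')\ge\sigma\min\{\ell_K,\ell_{K'}\}\quad\text{and}\quad\dist(K,\partial\Omega)\ge\sigma\ell_K
\]
for all distinct $K,K'\in\K$. Let $h_K$ be the largest integer power of two not exceeding $\sigma\ell_K/10$.

The \emph{inner diameter distance} of two points in a domain is the infimum of the diameters of the paths joining them in the domain. We write $d_K$ for this metric on $\C\setminus K$. We call $K$ \emph{$\eta$-John} if there is an $\eta$-quasisymmetric homeomorphism from $\{|z|>1\}$ onto $(\C\setminus K,d_K)$. The name comes from the characterization of John disks in \cite{NV91}. Slits, the standard tripod and closed quasidisks are examples.

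Let $\K_n=\{K\in\K:h_K\ge2^{-n}\}$, and let $d_n$ be the inner diameter metric of the finitely connected domain $D_n=\C\setminus\bigcup\K_n$. Let $X_n$ be the part of its completion that lies over $\overline\Omega$. We study the inverse limit $X=X(\K)$ of these spaces, with the metric $d=\lim d_n$. Each John obstacle $K$ gives a topological circle $S_K\subset X$.

The \emph{marked squares} of $K$ are the closed dyadic squares $P$ of side $h_K$ with $\dist(P,K)\le h_K$. We then write $K=K(P)$. Given a marked square $Q$, its $m$th \emph{generation} $\G_m(Q)$ consists of the marked squares $P\subset Q$ for which exactly $m$ marked squares $P'$ satisfy $P\subsetneq P'\subset Q$. For a unit vector $v$, let $\omega_v(K)\ell_K$ be the length of the orthogonal projection of $K$ onto $v^\perp$, and put $\omega_v(P)=\omega_v(K(P))$. For a slit, $\omega_v$ is the sine of its angle with $v$. We denote area by $|\cdot|$.

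\begin{definition}\label{aligned}
Let $M\in\mathbb N$. A marked square $Q$ is \emph{$M$-aligned} if there is a unit vector $v$ such that
\[
\Big|Q\setminus\bigcup\G_M(Q)\Big|+\sum_{m=0}^M\sum_{P\in\G_m(Q)}\omega_v(P)^2|P|<\frac{|Q|}M .
\]
\end{definition}

Thus $M$ generations nearly fill $Q$, and their obstacles are on average close to segments with a common direction. We can now state the main theorem.

\begin{theorem}\label{main}
Let $\K$ be a $\sigma$-separated family of $\eta$-John obstacles. The following are quantitatively equivalent.
\begin{itemize}
\item[(a)] $(X,d)$ embeds quasisymmetrically in $\C$.
\item[(b)] There is such an embedding that maps every $S_K$ onto a round circle.
\item[(c)] For some $M$, no marked square is $M$-aligned.
\end{itemize}
\end{theorem}

Condition (c) holds whenever $\omega_v(K)$ is bounded below uniformly in $v$ and $K$. This covers the quasidisks of Theorem \ref{bonk}, and also standard tripods of arbitrary sizes. For parallel slits, (c) is a packing condition.

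\begin{theorem}\label{slits}
Let $\K$ be a $\sigma$-separated family of parallel slits. Then $(X,d)$ embeds quasisymmetrically in $\C$ if and only if it is $2$-Loewner, and if and only if there is $C_0$ such that
\begin{equation}\label{carleson}
\sum_{K\subset\D(z,r)}\ell_K^2\le C_0r^2\quad\text{for every disk }\D(z,r).
\end{equation}
\end{theorem}

The slit carpets of \cite{Hak,HL23} carry the limit $\delta$ of the inner path metrics $\delta_n$ of $\Omega\cap D_n$. We call $X$ \emph{regular} if area is Ahlfors $2$-regular with respect to $\delta$. We will see that this holds exactly when $\delta$ is comparable to $d$, and that for parallel slits it follows from \eqref{carleson}. In particular, dyadic slit carpets with $(r_n)\in\ell^2$ are $2$-Loewner.

\begin{corollary}\label{conj}
For a regular slit carpet whose slits are parallel and $\sigma$-separated, each of the conditions (1), (2), (3), (5) and (6) is equivalent to \eqref{carleson}.
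\end{corollary}

\begin{proposition}\label{example}
There is a regular slit carpet, with separated horizontal and vertical slits, that satisfies (1) and (5) but neither (3) nor (6).
\end{proposition}

The main difficulty in Theorem \ref{main} is that $\sum\ell_K^2$ may diverge, so the usual test functions for Schramm's transboundary modulus \cite{Sch95} have unbounded energy. We overcome it with an idea of Esmayli and Rajala \cite{ER}: an obstacle forces detours, and these pay for reducing the weights of the smaller obstacles in its shadow. They used it for quasitripods, and Li and Rajala \cite{LR} extended it to uniformly non-collinear continua. Both papers concern conformal uniformization, and both assume that no obstacle is flat. A slit casts a shadow only in some directions. We therefore let the test function itself select the direction, one obstacle at a time.

Earlier sufficient conditions for planarity include a square summability condition, due to Merenkov and Wildrick \cite{MW13}, and conformal dimension below two, in the work of Ha\"issinsky \cite{Hai15} on porous carpets. Hakobyan and Rehmert \cite{HR} characterized the Ahlfors regular countably connected surfaces that are quasisymmetric to separated circle domains. Their condition is a lower bound for transboundary modulus between all pairs of continua, whereas (c) involves only the sizes, positions and widths of the obstacles. Poincar\'e inequalities for planar carpets were proved in \cite{MTW13,EG}. The recently announced proof of Koebe's conjecture \cite{OAI} concerns conformal maps, and we do not use it.

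Three matters are not treated here: condition (4), obstacles that are not separated, and the metric $\delta$ when $X$ is not regular.

The paper is arranged as follows. Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:main} we state two energy estimates and deduce that (c) implies (b), following the scheme of Bonk \cite{Bon11}. The estimates are proved in Sections \ref{sec:estimate} and \ref{sec:circle}. Section \ref{sec:necessity} shows that (a) implies (c), and Section \ref{sec:slits} treats slit carpets.

\section{Inner metrics and transboundary energy}\label{sec:prelim}
Positive constants $C$ and $c$ depend only on $\sigma$ and $\eta$ unless we say otherwise. We write $N_r(A)$ for the open $r$-neighborhood of $A$, and $U_K=N_{3h_K}(K)$. Separation gives $\dist(K,K')\ge10\min\{h_K,h_{K'}\}$, and
\begin{equation}\label{near}
K'\ne K,\ \ \dist(K',K)\le\rho<10h_K\quad\Longrightarrow\quad\ell_{K'}\le\rho/\sigma,\ \ h_{K'}<h_K .
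\end{equation}
The marked squares of $K$ cover $N_{h_K}(K)$, lie in $U_K$, and are at most $C$ in number. Sets $U_K$ with equal $h_K$ are disjoint. Hence $K(P)$ is well defined, and
\begin{equation}\label{count}
\#\{K:h_K=h,\ U_K\cap\D(z,r)\ne\emptyset\}\le C(r/h)^2\quad\text{if }r\ge h .
\end{equation}
A disk of radius $r$ meets at most one obstacle with $\ell_K>2r/\sigma$. By \eqref{count}, it meets at most $C(\kappa)$ obstacles with $\ell_K\ge\kappa r$.

Every obstacle has arbitrarily small neighborhoods which it does not separate. So a path with endpoints in $D_n$ can be \emph{rerouted} into $D_n$, by changes arbitrarily close to the obstacles it meets. If a path $\gamma$ joins $x,y\in D_n$ and meets only members of $\K_n$ of diameter at most $r$, this gives
\begin{equation}\label{reroute}
d_n(x,y)\le\diam\gamma+2r .
\end{equation}
In particular $d_n\le d\le d_n+C2^{-n}$.

Suppose now that the obstacles are $\eta$-John. Then $X$ is the disjoint union of $\overline\Omega\setminus\bigcup\K$ and the circles $S_K$, where $S_K$ is the boundary added when $(\C\setminus K,d_K)$ is completed. The projection $\pi\colon X\to\overline\Omega$ is $1$-Lipschitz, and $\diam S_K=\ell_K$. Let $Y_K\subset X$ be the union of $\pi^{-1}(N_{4h_K}(K))$ and all $S_{K'}$ with $\dist(K',K)\le4h_K$.

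\begin{lemma}\label{geom}
The space $X$ is compact, and the following hold.
\begin{itemize}
\item[(i)] If $0<\tau\le r$, a $\tau$-separated subset of $\pi^{-1}(\D(z,r))$ has at most $C(r/\tau)^2$ points. The same is true in $(D_n,d_n)$.
\item[(ii)] If $x,y\in\C\setminus K$, then $y$ can be joined to $\infty$ in $\C\setminus K$ by a path whose $d_K$-distance from $x$ is at least $d_K(x,y)/\lambda$, where $\lambda=\max\{1,\eta(2)\}$.
\item[(iii)] We have $d_K\le d\le Cd_K$ on $S_K$, and $\diam Y_K\le Ch_K$.
\item[(iv)] If $A\subset\overline\Omega$ is a continuum and $A^*$ is its union with the obstacles meeting it, then $\pi^{-1}(A^*)$ is connected. Each $X\setminus S_K$ is connected.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g\colon\{|z|>1\}\to(\C\setminus K,d_K)$ be $\eta$-quasisymmetric.

(i) Given $x=g(x')$ and $\rho>0$, move radially outwards from $x'$ to a point $w$ with $d_K(x,g(w))=\rho$. The unit circle is farther from $w$ than $x'$ is, so $\dist(g(w),K)\ge\rho/\eta(1)$. Points $x\in\D(z,\rho)$ that are $4\rho$-separated for $d_K$ thus give points $g(w)\in\D(z,2\rho)$ that are $c\rho$-separated in the Euclidean metric. So there are at most $C$ of them.

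At most one obstacle $K$ with $\ell_K>10\rho/\sigma$ meets $\D(z,5\rho)$. By \eqref{reroute}, points of $D_n\cap\D(z,\rho)$ with $d_K$-distance below $4\rho$ have $d_n$-distance at most $C\rho$. If there is no such $K\in\K_n$, this bound holds for all pairs. Now cover $\D(z,r)$ by disks of radius $\rho=c\tau$. This proves the claim in $D_n$, and it passes to $X$. Since $X$ is complete, it is compact.

(ii) Let $x=g(x')$ and $y=g(y')$. Join $y'$ to $\infty$ outside the closed disks $\overline\D(0,1)$ and $\overline\D(x',|x'-y'|/2)$, and apply $g$.

(iii) If $x,y\in S_K$ and $d_K(x,y)\ge h_K$, use $d(x,y)\le\ell_K$. Otherwise apply \eqref{near} and \eqref{reroute} to a nearly optimal path for $d_K(x,y)$. For $Y_K$, apply them to a segment ending at a nearest point of $K$.

(iv) Suppose that $\pi^{-1}(A^*)$ is the disjoint union of closed sets $B_1$ and $B_2$. Each $S_K$ in it lies in one $B_i$. Add to $\pi(B_i)$ the obstacles with $S_K\subset B_i$. The resulting sets partition $A^*$, and they are closed because the diameters of the obstacles tend to zero. So one of them is empty. For the last claim, take $A$ to be a path in $\overline\Omega\setminus K$.
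\end{proof}

We use transboundary modulus in the form of an energy of functions, as in \cite{Nta20}. Let $D\subset\C$ be the complement of finitely many disjoint non-separating continua, and let $u\colon D\to[0,1]$ be locally Lipschitz. Put
\[
\osc_Ku=\limsup_{z\to K}u(z)-\liminf_{z\to K}u(z),\qquad
\E(u)=\int_D|\nabla u|^2+\sum_K(\osc_Ku)^2 .
\]
We write $\E(u;K_0)$ when the term of one component $K_0$ is omitted, and we allow $K_0=\emptyset$. These quantities are invariant under conformal maps that fix $\infty$.

\section{Proof of the main result, Theorem \ref{main}}\label{sec:main}
Clearly (b) implies (a), and Section \ref{sec:necessity} shows that (a) implies (c). Here we derive (b) from (c), using the following two estimates.

\begin{theorem}\label{estimate}
Let $\K$ be a $\sigma$-separated family with no $M$-aligned square. For all $n$, $x\in\C$ and $\rho>0$ there is a locally Lipschitz $u\colon D_n\to[0,1]$ with $u=1$ in $\D(x,\rho)$, $u=0$ outside $\D(x,2\rho)$, and $\E(u)\le C(\sigma,M)$.
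\end{theorem}

\begin{proposition}\label{circle}
Let $D'$ be the complement in $\C$ of finitely many disjoint closed disks, and let $w_1,w_2,w_3\in D'$ be distinct with $|w_1-w_2|\le|w_1-w_3|$. Suppose that $u=1$ on a path in $D'$ from $w_1$ to $w_3$, and $u\le1/2$ on a path in $D'$ from $w_2$ to $\infty$. Then $\E(u;K_0)\ge c_0$ for every choice of $K_0$, where $0<c_0<1/16$ is absolute.
\end{proposition}

Assume (c), and let constants depend also on $M$. Koebe's theorem gives a conformal map $f_n$ from $D_n$ onto a domain $D'$ as above, fixing $\infty$. We claim that there is $H$, independent of $n$, such that
\begin{equation}\label{weak}
|f_n(x)-f_n(y)|\le|f_n(x)-f_n(z)|\quad\Longrightarrow\quad d_n(x,y)\le Hd_n(x,z).
\end{equation}
Put $r=d_n(x,z)$ and $R=d_n(x,y)$, and suppose that $R>Hr>0$. We construct a function that contradicts Proposition \ref{circle}.

Fix a large integer $m$, and let $N=m^2+2m+1$ and $\rho_k=2^{k+1}r$. Choose $H$ so large that $\rho_N\le R/(12\lambda)$. Join $x$ to $z$ by a path $\gamma_1\subset D_n\cap\D(x,\rho_0)$. For $0\le k<N$ let $A_k=\{w:\rho_k\le|w-x|\le\rho_{k+1}\}$, and let $u_k$ be given by Theorem \ref{estimate} with $\rho=\rho_k$. Only members of $\K_n$ are considered below. Suppose that every obstacle other than $K_0$ meets at most $q\ge1$ of the annuli $A_k$, $k\in I$. Then the Cauchy--Schwarz inequality gives
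\begin{equation}\label{average}
\E(\bar u;K_0)\le\frac{Cq}{\#I},\qquad\text{where }\bar u=\frac1{\#I}\sum_{k\in I}u_k .
\end{equation}

\emph{Case 1: every obstacle meets at most $2m$ of the annuli.} Then $|x-y|\ge\rho_{m^2}$. Indeed, otherwise \eqref{reroute} shows that $[x,y]$ meets an obstacle of diameter greater than $R/3$, and this obstacle meets $A_{m^2},\dots,A_{N-1}$. Take $I=\{0,\dots,m^2-1\}$, $K_0=\emptyset$ and $u=\bar u$. Let $\gamma_2$ be the ray from $y$ pointing away from $x$.

\emph{Case 2: some obstacle $K_0$ meets $A_j,\dots,A_{j+2m}$.} Then $\ell_{K_0}\ge\rho_{j+2m}/2$. Take $I=\{j,\dots,j+m-1\}$. If another obstacle meets $A_k$ and $A_{k'}$, where $k<k'$ are in $I$, then separation from $K_0$ gives $\sigma(\rho_{k'}-\rho_{k+1})\le2\rho_{k+1}$. So \eqref{average} holds with $q=C$.

Let $V$ be the component of $\D(x,\rho_{j+m})\setminus K_0$ containing $x$, and put $u=\chi_V\bar u$. This function is locally Lipschitz in $D_n$. An obstacle $K\ne K_0$ either lies in one component of $\D(x,\rho_{j+m})\setminus K_0$, or satisfies $\liminf_{w\to K}\bar u=0$. In both cases $\osc_Ku\le\osc_K\bar u$.

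Next, $d_{K_0}(x,y)>2\lambda\rho_{j+m}$. Otherwise a path of diameter less than $3\lambda\rho_{j+m}\le R/4$ joins $x$ to $y$ and avoids $K_0$. By \eqref{reroute} it meets an obstacle of diameter greater than $R/3$. The distance from this obstacle to $K_0$ is at most $4\lambda\rho_{j+m}$, which violates separation if $\sigma2^m>8\lambda$. Lemma \ref{geom}(ii) now gives a path $\gamma_2$ from $y$ to $\infty$ that avoids $K_0\cup V$.

In both cases $u=1$ on $\gamma_1$, $u=0$ on $\gamma_2\cap D_n$, and $\E(u;K_0)\le C/m<c_0$ for large $m$. Each obstacle met by $\gamma_2$ has $\osc_Ku<1/4$, so $u\le1/2$ near it. We can therefore reroute $\gamma_2$ to a path in $D_n$ on which $u\le1/2$. Applying Proposition \ref{circle} to $u\circ f_n^{-1}$ proves \eqref{weak}.

A weakly quasisymmetric embedding of a path-connected doubling space into a doubling space is quantitatively quasisymmetric \cite[Theorem 10.19]{Hei01}. By \eqref{weak} and Lemma \ref{geom}(i), the maps $f_n^{-1}$ are uniformly quasisymmetric, and hence so are the $f_n$. Extend $f_n$ to $X_n$, and normalize it by a similarity to fix the corners $0$ and $1$ of $\Omega$. The compositions $X\to X_n\to\C$ are equicontinuous. Since $d_n\to d$, a subsequence converges uniformly to a quasisymmetric embedding $f$ of $X$. Each $f(S_K)$ is a non-degenerate limit of round circles. This proves (b).

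\section{Proof of Theorem \ref{estimate}}\label{sec:estimate}
We start with a smooth cutoff function and visit the obstacles in decreasing order of size. When an obstacle is wide across the current gradient, we let the function jump over it. This flattens the function in the shadow of the obstacle. The total size of the corrections is bounded because each of them lowers the Dirichlet integral. The absence of aligned squares then controls the obstacles at which no correction was made.

In this section constants depend on $\sigma$ and $M$. The square $\Omega$ plays no role, so after scaling by a power of two we may assume that $1\le\rho<2$. Let $\F$ be the finite family of all $K\in\K_n$ with $h_K\le\sigma/1000$.

We first check that $\F$ has no $M'$-aligned square, where $M'=M(M+1)$. Suppose that $Q$ is one, and let $a$ and $b$ be the two terms in Definition \ref{aligned}. The squares of side less than $2^{-n}$ in the first $M$ generations of $Q$ for $\K$ lie in the uncovered set of area $a$. Their total area is thus at most $Ma$. The expression in Definition \ref{aligned} for $\K$ and $M$ is then at most $(M+1)(a+b)<|Q|/M$, a contradiction. From now on marked squares refer to $\F$. We write $M$ for $M'$, and put $\beta=1/(8M)$.

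\subsection{Shadows of obstacles}
The next lemma takes the place of the detour estimate for quasitripods in \cite{ER}.

\begin{lemma}\label{shadow}
Suppose that $\omega_v(K)\ge\beta$, and let $h=h_K$. There is a function $\phi$, smooth in $\C\setminus K$ and compactly supported in $N_h(K)$, such that
\[
|D^k\phi|\le Ch^{1-k}\ \text{ in }\C\setminus K\ \ (k=0,1,2),\qquad\int_{\C\setminus K}\nabla\phi\cdot v\ge ch^2 .
\]
Here $C$ and $c$ depend only on $\sigma$ and $\beta$.
\end{lemma}
\begin{proof}
Use coordinates $(x_1,x_2)$ in which $v=(0,1)$. Let $I$ be the interior of the projection of $K$ to the first axis. Its length is at least $10\beta h$. Choose a smooth $\alpha\ge0$, compactly supported in $I$ and equal to $1$ on its middle half. Choose a smooth $\zeta$, compactly supported in $N_h(K)$ and equal to $1$ near $K$. We may assume that their derivatives of order $k\le2$ are bounded by $Ch^{-k}$.

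The continuum $K$ separates the two ends of the strip $I\times\mathbb R$. Let $V$ be the component of $(I\times\mathbb R)\setminus K$ containing the upper end, and put
\[
\phi=-h\,\alpha(x_1)\,\zeta\,\chi_V .
\]
The bounds on the derivatives are clear. A vertical line in the strip meets $V$ in an upward ray and in bounded intervals with both endpoints on $K$. The integral of $\partial_2\zeta$ is $-1$ over the ray and $0$ over each bounded interval. Hence $\int\partial_2\phi=h\int\alpha\ge5\beta h^2$.
\end{proof}

We set $\nabla\phi=0$ on $K$, so that $\nabla\phi\in L^2(\C)$ and $ch^2\le\|\nabla\phi\|_2^2\le Ch^2$.

\subsection{Successive corrections}
Enumerate $\F=\{K_1,\dots,K_L\}$ so that $h_i:=h_{K_i}$ is non-increasing. Put $U_i=U_{K_i}$ and fix $z_i\in K_i$. Let $u_0$ be smooth, equal to $1$ in $\D(x,1.4\rho)$ and to $0$ outside $\D(x,1.6\rho)$, with first and second derivatives bounded by $C$.

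Suppose that $u_{i-1}$ has been defined and is smooth off $K_1\cup\dots\cup K_{i-1}$. By \eqref{near} it is smooth in $U_i$. Put
\[
\xi_i=\nabla u_{i-1}(z_i),\qquad\epsilon_i=\sup_{U_i}|\nabla u_{i-1}-\xi_i| .
\]
Call $i$ \emph{active} if $\xi_i\ne0$ and $\omega_v(K_i)\ge\beta$ for $v=\xi_i/|\xi_i|$. In that case take $\phi_i$ from Lemma \ref{shadow}, and set
\[
t_i=\|\nabla\phi_i\|_2^{-2}\int_\C\nabla u_{i-1}\cdot\nabla\phi_i,\qquad u_i=u_{i-1}-t_i\phi_i .
\]
Otherwise set $t_i=0$, $\phi_i=0$ and $u_i=u_{i-1}$. Gradients are formed term by term, with the convention above. Finally let $e_i=|t_i|+\epsilon_i$.

\begin{lemma}\label{errors}
We have $\|\nabla u_L\|_2^2+\sum_ih_i^2e_i^2\le C$. If $i$ is active, then $|\xi_i|\le Ce_i$.
\end{lemma}
\begin{proof}
Each step is an orthogonal projection, so $\|\nabla u_i\|_2^2=\|\nabla u_{i-1}\|_2^2-t_i^2\|\nabla\phi_i\|_2^2$. Hence $\|\nabla u_L\|_2^2+\sum h_i^2t_i^2\le C$.

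Cover $K_i$ by at most $C$ disks of radius $h_i$ centered on it. This shows that every point of $U_i$ is joined to $z_i$ by a path in $U_i$ of length at most $Ch_i$. Write $j\prec i$ if $j<i$ and $U_j\cap U_i\ne\emptyset$. Then
\[
\epsilon_i\le Ch_i\sup_{U_i}|D^2u_0|+C\sum_{j\prec i}|t_j|\frac{h_i}{h_j}.
\]
By \eqref{count} we have $\sum_{j\prec i}h_i/h_j\le C$ for each $i$, and
\[
\sum_{i:\,j\prec i}\frac{h_i^3}{h_j}\le C\sum_{k\ge0}4^k8^{-k}h_j^2\le Ch_j^2
\]
for each $j$. Also $\sum h_i^4\le C$, summed over the $U_i$ that meet the support of $u_0$. The Cauchy--Schwarz inequality now gives $\sum h_i^2\epsilon_i^2\le C+C\sum h_j^2t_j^2\le C$.

If $i$ is active, then
\[
Ch_i^2|t_i|\ge\int\nabla u_{i-1}\cdot\nabla\phi_i\ge ch_i^2|\xi_i|-Ch_i^2\epsilon_i . \qedhere
\]
\end{proof}

\subsection{Summation over generations}
For a marked square $P$ of $K_i$, put $\xi_P=\xi_i$ and $e_P=e_i$. Then $\sum_P|P|e_P^2\le C$. We claim that
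\begin{equation}\label{child}
|\xi_{P'}-\xi_P|\le C(e_P+e_{P'})\quad\text{if }P'\in\G_1(P).
\end{equation}
Let $P$ and $P'$ belong to $K_i$ and $K_{i'}$, and let $w$ be an interior point of $P'$. If $i<j<i'$, a marked square of $K_j$ containing $w$ would lie between $P'$ and $P$, which is impossible. So $\phi_j$ vanishes near $w$. Thus $\nabla u_{i'-1}(w)=\nabla u_{i-1}(w)-t_i\nabla\phi_i(w)$, and \eqref{child} follows. In the same way, if $P$ is a maximal marked square, then
\begin{equation}\label{root}
|\xi_P|\le|\nabla u_0|+e_P\quad\text{in }P .
\end{equation}

\begin{lemma}\label{sum}
We have $\sum_P|P||\xi_P|^2\le C$.
\end{lemma}
\begin{proof}
Given $Q$, let $\mathcal B(Q)=\G_0(Q)\cup\dots\cup\G_M(Q)$ and $E_Q=\sum_{P\in\mathcal B(Q)}|P|e_P^2$. The squares in one generation do not overlap. Iterating \eqref{child} at most $M$ times therefore gives
\begin{equation}\label{deviation}
\sum_{P\in\mathcal B(Q)}|P||\xi_P-\xi_Q|^2\le CE_Q .
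\end{equation}
We claim that
\begin{equation}\label{decay}
\sum_{P\in\G_M(Q)}|P||\xi_P|^2\le\Big(1-\frac1{4M}\Big)|Q||\xi_Q|^2+CE_Q .
\end{equation}
If $\xi_Q=0$, this is contained in \eqref{deviation}. If $|\bigcup\G_M(Q)|\le(1-\frac1{2M})|Q|$, it follows from \eqref{deviation} and the inequality
\[
|\xi_P|^2\le\big(1+\tfrac1{4M}\big)|\xi_Q|^2+(1+4M)|\xi_P-\xi_Q|^2 .
\]

In the remaining case put $v=\xi_Q/|\xi_Q|$. Since $Q$ is not $M$-aligned, we have $\sum_{\mathcal B(Q)}\omega_v(P)^2|P|\ge|Q|/(2M)$. The squares with $\omega_v(P)<2\beta$ contribute at most $4\beta^2(M+1)|Q|\le|Q|/(8M)$. So those with $\omega_v(P)\ge2\beta$ have total area at least $|Q|/(4M)$.

Let $P$ be one of them. If $|\xi_P-\xi_Q|<\beta|\xi_Q|/2$, then $\xi_P/|\xi_P|$ is within $\beta$ of $v$. As $\omega_v$ is $1$-Lipschitz in $v$, the index of $K(P)$ is then active, and $|\xi_P|\le Ce_P$. So in any case $|\xi_Q|\le C(|\xi_P-\xi_Q|+e_P)$. Square this, multiply by $|P|$ and sum, to obtain $|Q||\xi_Q|^2\le CE_Q$. With \eqref{deviation}, this proves \eqref{decay}.

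Let $\mathcal T$ consist of the marked squares $Q$ for which the number of strictly larger marked squares containing $Q$ is divisible by $M$. Each marked square lies in one or two of the families $\mathcal B(Q)$, $Q\in\mathcal T$. Sum \eqref{decay} over the finite set $\mathcal T$, and use \eqref{root} for the maximal squares. This gives
\[
\frac1{4M}\sum_{Q\in\mathcal T}|Q||\xi_Q|^2\le2\|\nabla u_0\|_2^2+C\sum_P|P|e_P^2\le C .
\]
Another application of \eqref{deviation} proves the lemma.
\end{proof}

\subsection{Completion of the proof}
Let $u=\min\{1,\max\{0,u_L\}\}$ on $D_n$. A correction at $K_i$ is made only if $\nabla u_{i-1}(z_i)\ne0$, and corrections of equal size $h_i$ have disjoint sets $U_i$. Since $\diam U_i\le26h_i/\sigma$, all corrections are supported within distance $52/1000$ of the support of $\nabla u_0$. So $u$ has the required values in $\D(x,\rho)$ and outside $\D(x,2\rho)$.

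For $j>i$ the function $\phi_j$ vanishes near $K_i$, by \eqref{near}. Hence
\[
\osc_{K_i}u\le Ch_i(|\xi_i|+e_i),
\]
and the squares of these numbers have bounded sum by Lemmas \ref{errors} and \ref{sum}. At most $C$ members of $\K_n\setminus\F$ meet $\overline\D(x,2\rho)$, and each contributes at most $1$. Finally $\int_{D_n}|\nabla u|^2\le\|\nabla u_L\|_2^2\le C$. Theorem \ref{estimate} is proved.

\section{Proof of the estimate on circle domains, Proposition \ref{circle}}\label{sec:circle}
The argument is standard; compare \cite{Sch95,Bon11}. Put $R=|w_1-w_3|$. We first find a point $p$ and an interval $I\subset(0,2R)$ of length at least $R/36$ such that the circles $S_t=\partial\D(p,t)$, $t\in I$, meet both paths.

If $|w_2-w_3|\le R/3$, take $p=w_3$ and $I=(R/3,R)$. Otherwise take $p=(w_1+w_2)/2$ and $I=(|p-w_1|,|p-w_3|)$. This works because $|p-w_1|=|p-w_2|\le R/2$, $|p-w_3|\le3R/2$, and
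\[
|p-w_3|^2-|p-w_1|^2=\tfrac12\big(R^2+|w_2-w_3|^2-|w_1-w_2|^2\big)\ge R^2/18 .
\]
The set $S_t\setminus K_0$ is connected, so it contains an arc joining the two paths. Therefore
\[
\frac12\le\int_{S_t\cap D'}|\nabla u|\,ds+\sum_{K\ne K_0,\ K\cap S_t\ne\emptyset}\osc_Ku .
\]
Let $s_K$ be the length of $\{t\in I:K\cap S_t\ne\emptyset\}$. Then $K\cap\overline\D(p,2R)$ contains a disk of diameter $s_K$, so $\sum s_K^2\le16R^2$. Integration over $I$ and the Cauchy--Schwarz inequality give $R/72\le(4\pi+16)^{1/2}R\,\E(u;K_0)^{1/2}$, as required.

\section{Necessity of Condition (c) in Theorem \ref{main}}\label{sec:necessity}
Let $f\colon X\to\C$ be a quasisymmetric embedding, and let $Q$ be $M$-aligned with direction $v$. We show that $M\le C$. Constants here depend on $\sigma$, $\eta$ and the distortion function of $f$, but not on $M$. As in \cite{MW13,HL23}, the obstruction comes from lines parallel to the obstacles.

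Put $K=K(Q)$, $h=h_K$ and $a=\diam f(Y_K)$. For a marked square $P$ let $a_P=\diam f(Y_{K(P)})$. By Lemma \ref{geom}(iii), each $f(S_{K'})$ is a uniform quasicircle of diameter comparable to $\diam f(Y_{K'})$. The Jordan domain $\Delta_{K'}$ that it bounds therefore contains a disk of comparable radius. By Lemma \ref{geom}(iv), $f(X\setminus S_{K'})$ lies either inside or outside $\Delta_{K'}$. The first alternative occurs for at most one $K'$, and the other domains $\Delta_{K'}$ are pairwise disjoint. If $P\subset Q$, then $S_{K(P)}\subset Y_K$. Comparing areas gives
\begin{equation}\label{holes}
\sum_{P\subset Q}a_P^2\le Ca^2 .
\end{equation}
So there is $1\le m\le M$ with $\sum_{P\in\G_m(Q)}a_P^2\le Ca^2/M$.

Let $\tau<h$ be a power of two. Partition $Q$ into the squares of $\G_m(Q)$ with side at least $\tau$ and further dyadic squares of side $\tau$. We call the latter \emph{residual}. For small $\tau$, their total area is at most $|Q|/M$.

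Let $Z$ be a maximal $\tau$-separated subset of $Y_K$, and let $r_z=\diam f(\overline B(z,\tau))$ for $z\in Z$. By quasisymmetry the disks $\D(f(z),cr_z)$ are disjoint, so $\sum r_z^2\le Ca^2$. For a residual square $P$, let $b_P$ be the sum of $r_z$ over those $z\in Z$ with $\dist(\pi(z),P)\le21\tau/\sigma$. By Lemma \ref{geom}(i) this sum has at most $C$ terms. Each $z$ occurs for at most $C$ squares, so $\sum b_P^2\le Ca^2$.

Let $L\subset Q$ be a segment of length $h/2$ parallel to $v$. By Lemma \ref{geom}(iv), the set $\tilde L=\pi^{-1}(L^*)\subset Y_K$ is connected. Its diameter is at least $\diam L^*\ge h/2$, so $\diam f(\tilde L)\ge ca$.

We now cover $\tilde L$. Given $x\in\tilde L$, choose $w\in L$ such that either $w=\pi(x)$ lies on no obstacle, or $x\in S_{K'}$ and $w\in K'$. In the second case $h_{K'}\le h$ by \eqref{near}. Let $P$ be a square of the partition containing $w$. There are three possibilities.
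\begin{itemize}
\item If $P\in\G_m(Q)$, then $x\in Y_{K(P)}$.
\item If $P$ is residual and $x\in S_{K'}$ with $h_{K'}>\tau$, then $K'$ has a marked square $P'$ with $P\subsetneq P'\subset Q$. This square belongs to $\G_j(Q)$ for some $j<m$.
\item Otherwise $P$ is residual and $\dist(\pi(x),P)\le20\tau/\sigma$. Then $x$ lies in one of the balls counted in $b_P$.
\end{itemize}
This is a finite cover of a connected set, and hence
\[
ca\le\sum_{j<m}\ \sum_{\substack{P\in\G_j(Q)\\K(P)\cap L\ne\emptyset}}a_P+\sum_{\substack{P\in\G_m(Q)\\P\cap L\ne\emptyset}}a_P+\sum_{\substack{P\text{ residual}\\P\cap L\ne\emptyset}}b_P .
\]
Let $L$ sweep out a square of side $h/2$ concentric with $Q$, and integrate. We obtain
\[
cha\le\sum_{j<m}\sum_{P\in\G_j(Q)}\omega_v(P)|P|^{1/2}a_P+\sum_{P\in\G_m(Q)}|P|^{1/2}a_P+\sum_{P\text{ residual}}|P|^{1/2}b_P .
\]
By the Cauchy--Schwarz inequality, each of the three terms is at most $CM^{-1/2}ha$. For the first we use alignment and \eqref{holes}, for the second the choice of $m$, and for the third the choice of $\tau$. Thus $M\le C$, and the proof of Theorem \ref{main} is complete.

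\section{Slit carpets, proof of Theorem \ref{slits}}\label{sec:slits}
Let $\K$ be a $\sigma$-separated family of slits. We give $X$ and $X_n$ the pull-back of area.

These spaces are uniformly Ahlfors $2$-regular. The upper bound holds because $\pi$ is $1$-Lipschitz. For the lower bound, cut $\D(\pi(x),cr)\cap\Omega$ along the line of the only long slit meeting it, if there is one. By \eqref{reroute}, the piece on the side of $x$ lifts into $B(x,r)$.

It follows that $X$ is regular if $\delta\le Cd$. Conversely, let $X$ be regular, and let $\gamma\subset\overline\Omega\cap D_n$ be a path of diameter $r$. Points of $\gamma$ that are $r$-separated for $\delta_n$ give disjoint sets of area at least $cr^2$ in a disk of radius $2r$. There are at most $C$ such points, so the ends of $\gamma$ have $\delta_n$-distance at most $Cr$. Retracting paths onto $\overline\Omega$, we get $\delta\le Cd$.

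We use three known facts \cite{HK98,Kei03}. First, a compact Ahlfors $2$-regular space is $2$-Loewner if and only if there are $C_1,\lambda_1\ge1$ such that
\begin{equation}\label{PI}
\fint_B|u-u_B|\le C_1r\Big(\fint_{\lambda_1B}(\Lip u)^2\Big)^{1/2}
\end{equation}
for all Lipschitz functions $u$ and all balls $B$ of radius $r$. Second, such a space is quantitatively quasiconvex. Third, \eqref{PI} with uniform constants passes to measured Gromov--Hausdorff limits of uniformly doubling spaces.

In the next three subsections the slits are parallel, and we use coordinates $(x_1,x_2)$ in which they are vertical.

\subsection{Alignment and packing}
If \eqref{carleson} holds, then $\sum_{P\subset Q}|P|\le C|Q|$ for every marked $Q$, with $C$ depending on $C_0$. So $|\bigcup\G_M(Q)|\le C|Q|/M$, and no square is $M$-aligned when $M$ is large.

Conversely, suppose that no square is $M$-aligned. Taking $v$ vertical gives $|\bigcup\G_M(Q)|\le(1-1/M)|Q|$ for all $Q$. Iteration gives $\sum_{P\subset Q}|P|\le M^2|Q|$. Sum this over the maximal marked squares contained in $\D(z,2r)$ to obtain \eqref{carleson}. By Theorem \ref{main}, embeddability is thus equivalent to \eqref{carleson}.

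\subsection{The Loewner property excludes alignment}
Assume \eqref{PI}, and let $Q$ be an $M$-aligned square of side $h$. Constants may depend on $C_1$ and $\lambda_1$, but not on $M$. Let $\mathcal B$ consist of the squares of $\G_1(Q),\dots,\G_M(Q)$ with side at least $\tau$. Choose $\tau$ so small that those in $\G_M(Q)$ cover $Q$ up to area $|Q|/M$.

For $P\in\mathcal B$, apply Lemma \ref{shadow} to $K(P)$ with $v=(1,0)$ and $\beta=1$. Almost every vertical line misses the slit. So after multiplication by a bounded constant we get a function $\phi_P$ with $\int\nabla\phi_P=|P|v$. The field $\psi_P=\nabla\phi_P-\chi_Pv$ is bounded by $C$, has integral zero, and is supported in $U_{K(P)}$. It is $C|P|^{-1/2}$-Lipschitz on each component of the complement of five lines.

Fix $P$, and consider the $P'\in\mathcal B$ with $|P'|=4^{-k}|P|$ for which $U_{K(P')}$ meets $U_{K(P)}$. For at most $C2^k$ of them, $U_{K(P')}$ meets one of the five lines, and then $|\int\psi_P\cdot\psi_{P'}|\le C|P'|$. The others are at most $C4^k$ in number and satisfy $|\int\psi_P\cdot\psi_{P'}|\le C2^{-k}|P'|$. Summing over $k\ge0$ and $P$ gives
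\[
\Big\|\sum_{P\in\mathcal B}\psi_P\Big\|_2^2\le C\sum_{P\in\mathcal B}|P|\le CM|Q| .
\]
The function $u=x_1-M^{-1}\sum\phi_P$ is Lipschitz on $X$, and $\Lip u\le|\nabla u|$ almost everywhere. Moreover $|u-x_1|\le Ch/M$, and
\[
\nabla u=\Big(1-\frac1M\sum\chi_P\Big)v-\frac1M\sum\psi_P,\qquad\text{so}\qquad\int_Q|\nabla u|^2\le\frac{C|Q|}M .
\]
Apply \eqref{PI} to a ball of radius $h/(4\lambda_1)$ centered over the center of $Q$. This gives $ch-Ch/M\le ChM^{-1/2}$, so $M\le C$. Hence \eqref{carleson} holds.

\subsection{Packing implies the Loewner property}
Assume \eqref{carleson}, and let constants depend on $C_0$. It suffices to prove \eqref{PI} uniformly in $X_n$, so we may take $\K$ to be finite. A Lipschitz function $u$ on $X$ is then a function of bounded variation in $\Omega$. Let $m_K$ be the integral over $K$ of the absolute value of its jump.

Let $B=B(x,r)$ and $z=\pi(x)$. At most one slit $K_*$ longer than $20r/\sigma$ meets $\D(z,10r)$. If there is none, put $V=\D(z,r)\cap\Omega$. If $K_*$ has an endpoint $y\in\D(z,2r)$, put $V=\D(y,3r)\setminus K_*$. Otherwise let $V$ be the component of $\D(z,2r)\setminus K_*$ on the side of $x$. Then $V$ contains $\pi(B)$ up to a null set, and it lifts into $CB$. It is either convex or a disk with a radius removed. The Poincar\'e inequality for functions of bounded variation gives
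\begin{equation}\label{BV}
\int_V|u-u_V|\le Cr\Big(\int_V|\nabla u|+\sum_{K\cap V\ne\emptyset}m_K\Big).
\end{equation}

Let $\F$ be the smallest family that contains the slits meeting $V$ and, with each $K$, all slits meeting $U_K$. By \eqref{near}, $h_K$ is at least halved at each such step. So by Lemma \ref{geom}(iii), the set $W=V\cup\bigcup_\F U_K$ lifts into $CB$. Put $g=|\nabla u|\chi_W$. We claim that
\begin{equation}\label{jumps}
J:=\sum_{K\in\F}\frac{m_K^2}{\ell_K^2}\le C\|g\|_2^2 .
\end{equation}
Given this, \eqref{carleson} and the Cauchy--Schwarz inequality bound the right side of \eqref{BV} by $Cr^2\|g\|_2$, and \eqref{PI} follows.

To prove \eqref{jumps}, let $y_K$ be the upper endpoint of $K$, and let $A_{K,i}=\D(y_K,2^{1-i}\ell_K)$ for $i\ge0$. Those of these disks that lie in a given disk of radius $s$ have total area at most $Cs^2$. Indeed, \eqref{carleson} accounts for the slits with $\ell_K\le s$. At most $C$ longer slits occur, and each contributes at most $Cs^2$. Carleson's embedding theorem \cite[Chapter II]{Ste93} therefore gives
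\begin{equation}\label{embedding}
\sum_{K,i}|A_{K,i}|\Big(\fint_{A_{K,i}}|\varphi|\Big)^p\le C_p\int|\varphi|^p,\qquad p>1 .
\end{equation}
By duality, $F=\sum_\F m_K|U_K|^{-1}\chi_{U_K}$ satisfies $\|F\|_2^2\le CJ$.

Fix $K\in\F$, say $K=\{0\}\times[-\ell,0]$, and let $\rho=2^{-i}h_K$. For $-\ell<t<0$ and $0<a<\rho<b<2\rho$, join the two sides of $K$ by the polygonal path
\[
(0^-,t),\ (-a,t),\ (-a,b),\ (a,b),\ (a,t),\ (0^+,t).
\]
It lies in $N_{3\rho}(K)\subset U_K$. For almost every $a$, its vertical parts meet no slit. A slit $K'\ne K$ meeting its horizontal parts belongs to $\F$, and $U_{K'}\subset N_{7\rho/\sigma}(K)$ by \eqref{near}. If $K'$ meets the top part, then also $U_{K'}\subset A_{K,i}$. The jump of $u$ at $(0,t)$ is at most its variation along the path. Averaging over $t$, $a$ and $b$ gives
\[
\frac{m_K}\ell\le\frac C\rho\int_{A_{K,0}}g+\frac1\ell\int_{N_{7\rho/\sigma}(K)}F+\frac1\rho\int_{A_{K,i}}F .
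\]
The set $N_{7\rho/\sigma}(K)$ lies in $A_{K,0}$ and has area at most $C2^{-i}\ell^2$. By H\"older's inequality,
\[
\frac{c\,m_K^2}{\ell^2}\le|A_{K,0}|\bigg[4^i\Big(\fint_{A_{K,0}}g\Big)^2+2^{-2i/3}\Big(\fint_{A_{K,0}}F^{3/2}\Big)^{4/3}\bigg]+|A_{K,i}|\Big(\fint_{A_{K,i}}F\Big)^2 .
\]
Sum over $K\in\F$ and $i=1,\dots,N$, and apply \eqref{embedding} with $p=2$ and $p=4/3$. The result is $NJ\le C4^N\|g\|_2^2+CJ$, with $C$ independent of $N$. Since $J$ is finite, a large $N$ gives \eqref{jumps}. This completes the proof of Theorem \ref{slits}.

The spaces $X_n$ are now uniformly quasiconvex. So \eqref{carleson} also implies that $\delta\le Cd$.

\subsection{Proof of Corollary \ref{conj}}
By Theorem \ref{slits} and the known implications recalled in the introduction, it remains to derive (3) from \eqref{carleson}. The lower area bound in $\Sigma$ is inherited from $X$ and from the squares that form the pillowcases. A ball of radius $r$ meets the two copies of $X$ in area at most $Cr^2$. The pillowcases it meets over slits with $\ell_K\le r$ have total area at most $Cr^2$, by \eqref{carleson}. It meets at most $C$ larger pillowcases, each in area at most $Cr^2$. So $\Sigma$ is Ahlfors $2$-regular.

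\subsection{Proof of Proposition \ref{example}}
At the center of every dyadic square $R\subset\overline\Omega$ of side $2^{-n}$, $n\ge0$, place a slit $K_R$ of length $2^{-n-1}$. Make it vertical if $n$ is even and horizontal if $n$ is odd. No other slit of at least this length meets the interior of $R$, so the family is $\frac12$-separated. Opening the slits one at a time, as in \cite[Lemma 2.1]{Mer10}, shows that $X$ is a Sierpi\'nski carpet.

A path running just inside $\partial R$ meets no slit of $\K_k$, and each child of $R$ shares two sides with $R$. Following nested squares, we see that $R\cap D_k$ has $\delta_k$-diameter at most $C2^{-n}$ for every $k$. A path of diameter $r$ meets boundedly many dyadic squares of a fixed side comparable to $r$. Hence $\delta\le Cd$, and $X$ is regular.

A marked square $Q$ of $K_R$ has side $2^{-n-6}$. Let $R'$ be a child of $Q$. Then $K_{R'}$ is perpendicular to $K_R$, and it has a marked square $P\subset Q$ with $|P|=4^{-7}|Q|$. This square belongs to one of the first seven generations of $Q$, and $\omega_v(Q)^2+\omega_v(P)^2=1$ for all $v$. So no square is $4^7$-aligned. By Theorem \ref{main}, $X$ has a quasisymmetric embedding $f$. Thus (1) and (5) hold. For this self-similar example, the conformal dimension methods of \cite{KL04,Hai15} suggest another route to (1).

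On the other hand $\sum\ell_K^2=\infty$. So $\Sigma$ has infinite area, and (3) fails.

For (6) we argue as in \cite{MW13}. Every ball of radius $r\le1$ in $X$ contains a circle $S_K$ with $\ell_K\ge cr$. The domains $\Delta_K$ of Section \ref{sec:necessity} then show that $f(X)$ is porous, so its Hausdorff dimension is less than two. By Tyson's theorem \cite[Theorem 15.10]{Hei01}, an Ahlfors $2$-regular space carrying a path family of positive $2$-modulus has no such quasisymmetric image. Hence $X$ is not $2$-Loewner. \qed

\end{document}
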